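\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The chromatic homology of fatgraphs and its planar invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loebl and Moffatt categorified the chromatic and Bollob\'as--Riordan polynomials of a fatgraph, related both theories to Khovanov homology, and showed that the ranks of the chromatic homology of a planar graph are the same for all of its planar embeddings. We give a short, self-contained proof of their theorem.

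Instead of comparing two embeddings, we compute the ranks from the Tutte polynomial and from the sizes of the edge cuts whose removal leaves every degree even. The proof uses no flips, mutations, signatures or linking numbers, and it assumes no structure theorem for Khovanov homology.
\end{abstract}

\maketitle

\section{Introduction}

A plane graph determines an alternating link, and M.~Thistlethwaite \cite{Th} showed that the Jones polynomial of this link is, up to normalization, a specialization of the Tutte polynomial of the graph. In particular it does not see the embedding. After M.~Khovanov \cite{Kh} lifted the Jones polynomial to a homology theory, M.~Loebl and I.~Moffatt \cite{LM} lifted Thistlethwaite's relation. They constructed homology theories for the chromatic and Bollob\'as--Riordan polynomials of a fatgraph and connected both with Khovanov homology. Their main theorem has five statements, which are recalled in Theorem~\ref{th:main}. The difficult one says that the Poincar\'e polynomial of the chromatic homology of a plane graph does not see the embedding either.

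The proof in \cite{LM} joins two embeddings by a sequence of flips, and interprets each flip as a mutation or a change of connected sum. It then applies E.~S.~Lee's theorem \cite{Le} that the rational Khovanov homology of a non-split alternating link is determined by the Jones polynomial, the signature and the linking numbers. Flips can change linking numbers, so a case analysis is needed to show that the sum in which they occur is preserved. A recent result on mutation of alternating links \cite{KLTVZ} also combines a structure theorem with a lemma on linking numbers. The general mutation theorems do not give the statement directly. Those of J.~Bloom \cite{Bl} and S.~Wehrli \cite{We3} concern odd or mod~$2$ homology, and that of A.~Kotelskiy, L.~Watson and C.~Zibrowius \cite{KWZ} concerns reduced homology and component-preserving mutation. Indeed, mutation can change the rational Khovanov homology of a link \cite{We1}.

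Here we work with one embedding and compute the answer. For a connected graph $G$ let
\begin{equation}\label{eq:gamma}
\Gamma(G,w)=\sum_{D} w^{|D|},
\end{equation}
where $D$ runs over the edge cuts of $G$, the empty cut included, such that every vertex of $G-D$ has even degree. We show that the Poincar\'e polynomial is determined by $\Gamma$ and the Tutte polynomial. Both are defined without an embedding, so the comparison of embeddings disappears, and all of the knot theory goes with it. We do not quote Lee's theorem. Three short lemmas, proved in full, take the place of that theorem and of the comparison.

The methods behind these lemmas have earlier sources. Lemma~\ref{lem:thin} is Lee's thinness theorem \cite{Le} stated for graphs, and it is proved by the usual induction on crossings (see also \cite{CK,We2}). The deformation in Subsection~\ref{ss:cuts} and its idempotents are Lee's. Its form over a polynomial ring, and the splitting in Lemma~\ref{lem:split}, follow Khovanov \cite{Kh2}. Decomposing Lee's complex by colourings is an idea of Wehrli \cite{We2} and of D.~Bar-Natan and S.~Morrison \cite{BM}. Lee's generators correspond to orientations of the link, and S.~Huggett, Moffatt and N.~Virdee \cite{HMV} described orientations by Eulerian subgraphs of the Tait graph and its dual. The step that we have not found elsewhere is to count Lee's generators by \eqref{eq:gamma}, and so to obtain planar invariance from a formula.

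\medskip

Section~\ref{sec:prelim} fixes notation and states the theorem. In Section~\ref{sec:constr} we recall the chromatic complex and find its Euler characteristic, and in Section~\ref{sec:props} we compare its homology with the chromatic polynomial. Section~\ref{sec:BR} treats the Bollob\'as--Riordan polynomial. These parts are elementary and are close in substance to \cite{LM}. The new argument is in Section~\ref{sec:planar}, which can be read directly after Section~\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}

We set up notation for fatgraphs, polynomials and graded modules, and then state the theorem to be proved.

\subsection{Fatgraphs}

Graphs are finite and may have loops and multiple edges. A graph is \emph{even} if all of its degrees are even. A \emph{cut} is the set of edges joining a set of vertices to its complement, and an \emph{isthmus} is an edge that forms a cut by itself.

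A \emph{fatgraph} $F$ is a graph $G$ with a cyclic order of the half-edges at each vertex. We identify it with the oriented surface that has a disc (an \emph{island}) for each vertex and a band (a \emph{bridge}) for each edge. A \emph{state} $S$ is obtained from $F$ by deleting some bridges, and the boundary components of $S$ are its \emph{circles}. We write $v(S)$, $e(S)$, $k(S)$ and $p(S)$ for the numbers of vertices, edges, components and circles, $g(S)$ for the genus, and $n(S)=e(S)-v(S)+k(S)$ for the nullity. The letters $v$, $e$ and $n$ alone refer to $F$. Euler's formula reads
\begin{equation}\label{eq:euler}
v+p(S)+2g(S)=2k(S)+e(S).
\end{equation}
Deleting a bridge either merges two circles or splits one, and it lowers the genus by $0$ or $1$.

A fatgraph of genus $0$ is called \emph{plane}, and we draw it in the sphere. All of its states have genus $0$, so
\begin{equation}\label{eq:plane}
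p(S)=k(S)+n(S).
\end{equation}
In this case deleting an edge splits a circle exactly when the edge is an isthmus of the state.

Each bridge has two \emph{ends}, which lie on islands, and two \emph{sides}. Removing the ends of all bridges of $F$ from the boundaries of the islands leaves the \emph{corners} of $F$. Four corners, not necessarily distinct, meet each bridge. Every corner lies on one circle of each state, and every circle contains a corner.

\subsection{Graph polynomials}

The chromatic, Tutte and Bollob\'as--Riordan \cite{BR} polynomials are the state sums
\begin{align*}
M(G,u)&=\sum_S(-1)^{e(S)}u^{k(S)},\\
T(G,x,y)&=\sum_S(x-1)^{k(S)-k(F)}(y-1)^{n(S)},\\
BR(F,x,y,z)&=\sum_S x^{k(S)-k(F)}y^{n(S)}z^{2g(S)}.
\end{align*}
As in \cite{LM}, the chromatic polynomial is used in the form
\[
Z(F,q)=(q+q^{-1})^{e}\,M\bigl(G,(q+q^{-1})^2\bigr).
\]

\subsection{Graded modules}

For a graded module $Y=\bigoplus_j Y_j$ put $\qdim Y=\sum_j q^j\rk Y_j$. In a complex, $Y^i_j$ is the part of \emph{height} $i$ and \emph{degree} $j$. Differentials raise the height by one and preserve the degree. The symbols $[a]$ and $\{a\}$ raise all heights and all degrees, respectively, by $a$. We write $Z^i(Y)$ for the cycles of height $i$. The \emph{Poincar\'e polynomial} of a homology $H$ is $P(H)=\sum_i t^i\qdim H^i$. Its value $\chi(H)$ at $t=-1$ is the \emph{Euler characteristic}, which can equally be computed from the chain modules.

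Suppose that a complex is, as a module, the direct sum of a subcomplex $Y'$ and a complement $Y''$, and that the component $Y''\to Y'$ of the differential is bijective. Then the complex is the \emph{cone of an isomorphism}, and it is acyclic.

\begin{theorem}[{Loebl and Moffatt \cite[Theorem 2.2]{LM}}]\label{th:main}
Let $F$ be a fatgraph with underlying graph $G$, and let $H(F)$ be its chromatic homology, defined in Section~\ref{sec:constr}.
\begin{enumerate}
\item $\chi(H(F))=Z(F,q)$.
\item $H(F)$ is a strictly stronger invariant than $M(G,u)$.
\item All planar embeddings of $G$ give the same Poincar\'e polynomial. Embeddings of different genus can give different homology.
\item If $F$ is plane, then $H(F)$ can be recovered from the Khovanov homology of the associated link.
\item The construction extends to a homology of signed fatgraphs that categorifies the Bollob\'as--Riordan polynomial. The chromatic homology and the Khovanov homology of the associated link can both be recovered from it.
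\end{enumerate}
\end{theorem}

As in \cite{LM}, the recoveries are over $\Z$ and may use numerical data of the diagram, such as the number of vertices and the ranks of the chain groups. Statement 1 is Theorem~\ref{th:euler}. Statement 2 and the second half of statement 3 are Proposition~\ref{prop:props}. Statement 5 is Theorem~\ref{th:BR}, statement 4 is Theorem~\ref{th:recover}, and the first half of statement 3 is Theorem~\ref{th:invariance}.

\section{Construction of the homology}\label{sec:constr}

We describe the complex of \cite{LM} one tensor factor at a time.

The \emph{height} $h(S)=e-e(S)$ of a state counts its missing edges. A \emph{step} $S\to S'$ along an edge $f$ deletes $f$. Suppose that we are given a module for each state and a map for each step, and that the two routes around each square of steps give the same map. Order the edges. Multiply the map along $f$ by $-1$ once for each earlier edge that contributes to $h(S)$. The squares now anticommute, so summing over the states of each height gives a complex. The order is immaterial: exchanging two consecutive edges amounts to negating the modules of the states in which both contribute to the height.

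\medskip
\noindent\textbf{The circles.}
Let $V$ be the free $\Z$-module on $v_+$ and $v_-$, of degrees $1$ and $-1$. Give $S$ the module $V^{\otimes p(S)}\{h(S)\}$, with one factor for each circle. A step acts on the circles that it merges or splits by
\begin{gather*}
m(v_+\otimes v_\pm)=m(v_\pm\otimes v_+)=v_\pm,\qquad m(v_-\otimes v_-)=0,\\
\Delta(v_+)=v_+\otimes v_-+v_-\otimes v_+,\qquad \Delta(v_-)=v_-\otimes v_-,
\end{gather*}
and as the identity on the other circles. These maps make $V$ a commutative Frobenius algebra. For any such algebra, a composite of merges and splits depends only on the oriented cobordism that it traces out \cite{Ab,Kh2}. The two routes around a square trace out the same cobordism, so we obtain a complex $K(F)$. We denote its homology by $HK(F)$.

If $F$ is plane, place on each bridge a crossing whose $0$-smoothing follows the sides and whose $1$-smoothing follows the ends, and join the crossings by the corners. This is a diagram of the \emph{associated link} $L$. By definition, $K(F)$ is its unnormalized Khovanov complex \cite{Kh}. Thus, if an orientation of $L$ has $n_+$ positive and $n_-$ negative crossings, the Khovanov homology of $L$ is
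\begin{equation}\label{eq:kh}
Kh(L)=HK(F)[-n_-]\{n_+-2n_-\}.
\end{equation}

\medskip
\noindent\textbf{The genus.}
Tensor the module of $S$ with $V^{\otimes 2g(S)}$. On this factor a step acts as the identity if it preserves the genus. If it lowers the genus, it acts by the map $\widehat m\colon V^{\otimes 2g}\to V^{\otimes(2g-2)}$ that sends a basis tensor to the sum of all basis tensors of the same degree. A composite of these maps depends only on the first and last genus, so squares still commute. Call the resulting complex $\hK(F)$. If $F$ is plane, then $\hK(F)=K(F)$.

\medskip
\noindent\textbf{The coefficients.}
Let $R$ be the free $\Z$-module on $\rho_0$ and $\rho_{-2}$, of degrees $0$ and $-2$. Define $\bD\colon R^{\otimes i}\to R^{\otimes(i+1)}$ by $1\mapsto\rho_0$ if $i=0$, and otherwise by applying
\[
\rho_0\mapsto\rho_0\otimes\rho_0,\qquad
\rho_{-2}\mapsto\rho_0\otimes\rho_{-2}+\rho_{-2}\otimes\rho_0
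\]
to the last factor. For a complex $(Y,d)$ in non-negative heights, let $\E Y$ be the complex with terms $V^{\otimes v}\otimes Y^i\otimes R^{\otimes i}$ and differential $1\otimes d\otimes\bD$. The \emph{chromatic complex} is
\[
\C(F)=\bigl(\E\hK(F)\bigr)[-e],
\]
and the \emph{chromatic homology} $H(F)$ is its homology.

\medskip

The effect of $\E$ on homology is the universal coefficient formula of \cite{LM}. Put $I_0=0$ and $J_0=\Z$, and for $i\ge1$ put $I_i=\bD(R^{\otimes(i-1)})$ and $J_i=R^{\otimes(i-1)}\otimes\rho_{-2}$.

\begin{lemma}\label{lem:coeff}
We have $R^{\otimes i}=I_i\oplus J_i$ and
\[
H^i(\E Y)\cong V^{\otimes v}\otimes\Bigl(\bigl(H^i(Y)\otimes I_i\bigr)\oplus\bigl(Z^i(Y)\otimes J_i\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
For $i\ge 1$, applying $\rho_0\mapsto1$, $\rho_{-2}\mapsto0$ to the last factor of $R^{\otimes i}$ gives a left inverse of $\bD$ with kernel $J_i$. This proves the first claim and shows that $\bD$ is split injective. Hence the cycles of $\E Y$ are $V^{\otimes v}\otimes Z^i(Y)\otimes(I_i\oplus J_i)$. The boundaries are $V^{\otimes v}\otimes dY^{i-1}\otimes I_i$.
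\end{proof}

\begin{theorem}\label{th:euler}
For every fatgraph $F$ we have $\chi(H(F))=Z(F,q)$.
\end{theorem}

\begin{proof}
Since $q\cdot\qdim R=q+q^{-1}$, equation \eqref{eq:euler} shows that a state $S$ contributes
\[
(-1)^{h(S)-e}(q+q^{-1})^{v+p(S)+2g(S)+h(S)}=(-1)^{e(S)}(q+q^{-1})^{2k(S)+e}.
\]
The sum of these terms is $Z(F,q)$.
\end{proof}

\section{Properties of the homology}\label{sec:props}

The lowest homology groups are enough to compare $H(F)$ with the chromatic polynomial.

\begin{proposition}\label{prop:props}
The chromatic homology has the following properties.
\begin{enumerate}
\item $H(F)$ determines $M(G,u)$.
\item There are simple plane graphs with the same polynomials $M$ and $Z$ but different homology.
\item There is a graph with embeddings of genus $0$ and $1$ whose homologies differ.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} By Theorem~\ref{th:euler} it suffices to find $e$. As $\hK^0\ne0$, either $Z^0(\hK)\neq0$ or $0\ne d\hK^0\subset Z^1(\hK)$. By Lemma~\ref{lem:coeff}, the least $i$ with $H^i(F)\ne0$ is therefore $-e$ or $1-e$. By \eqref{eq:euler}, every degree in $\C(F)$ has the parity of $e$. These two facts determine $e$.

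\emph{2.} Let $G_1$ consist of two triangles with a common vertex. Let $G_2$ consist of two triangles with a common edge, together with a pendant edge. Both graphs have six edges and chromatic polynomial $u(u-1)^2(u-2)^2$. Take any planar embeddings. Since $G_1$ has no isthmus, every step from its full state is a merge. Hence $v_-\otimes\dots\otimes v_-$ is a cycle, and $H^{-6}\ne0$. For $G_2$ the step along the pendant edge is a split. Its map is injective, so $H^{-6}=0$.

\emph{3.} Take one vertex with two loops $a$ and $b$. For either of the cyclic orders $aabb$ and $abab$, the lowest chain group is $\C^{-2}=V^{\otimes4}$, and its part of degree $4$ is generated by $v_+^{\otimes4}$. The order $aabb$ has genus $0$. Both steps are merges that do not kill this element, so $H^{-2}_4=0$. The order $abab$ has genus $1$. Both steps lower the genus and $\widehat m(v_+\otimes v_+)=0$, so $H^{-2}_4=\Z$.
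\end{proof}

\section{The Bollob\'as--Riordan polynomial}\label{sec:BR}

We now extend the construction to fatgraphs whose edges carry signs. An unsigned fatgraph is regarded as having only negative edges. Let $e_\pm(S)$ count the edges of $S$ of each sign, and put
\[
BR(F,x,y,z)=\sum_S x^{k(S)-k(F)+e_+(S)}\,y^{n(S)-e_+(S)}\,z^{2g(S)}.
\]
This extends the earlier definition. Up to a monomial factor and the naming of the signs, it is the signed Bollob\'as--Riordan polynomial of \cite{CP}.

Following \cite{LM}, let the height $h(S)=e_-(F)-e_-(S)+e_+(S)$ count the negative edges that are missing and the positive edges that are present. A step now deletes a negative edge or inserts a positive one. It still merges or splits circles, so $K(F)$ is defined as before. If $F$ is plane, we switch the crossings of the associated link at the positive edges, and \eqref{eq:kh} continues to hold. Every link arises in this way, from a checkerboard colouring of a connected diagram.

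We use three gradings, recorded by $q$, $r$ and $s$. The module $V$ and the shift $\{h(S)\}$ lie in the first grading, and $R$ lies in the third. The genus factor becomes $U^{\otimes2g(S)}$, where $U$ is a copy of $V$ in the second grading, with basis $u_\pm$.

Inserting a positive edge can raise the genus. No map on the genus factor is specified for such a step in \cite{LM}, so we supply one. Let $a(S)$ be the genus of $S$ with its positive edges deleted, let $b(S)=g(S)-a(S)\geq 0$, and write
\[
U^{\otimes2g(S)}=U^{\otimes2a(S)}\otimes U^{\otimes2b(S)}.
\]
A step $S\to S'$ preserves $a$ or lowers it by one, and it acts on the first factor by the identity or by $\widehat m$ accordingly. On the second factor it sends $(u_+\otimes u_-)^{\otimes b(S)}$ to $(u_+\otimes u_-)^{\otimes b(S')}$ and kills all other basis tensors. These maps preserve degree. The composite along two steps depends only on the first and last states, so squares commute and we obtain a complex $\hK(F)$. When no step raises the genus, as for plane or unsigned $F$, we have $b=0$ and the maps are those of \cite{LM}.

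Let $HB(F)$ be the homology of the trigraded complex $\D(F)=\E\hK(F)$.

\begin{theorem}\label{th:BR}
Let $F$ be a signed fatgraph, and put $\alpha=q+q^{-1}$, $\beta=r+r^{-1}$ and $\gamma=-q(1+s^{-2})$.
\begin{enumerate}
\item The elements $x=\alpha\gamma$, $y=\alpha/\gamma$ and $z=\beta/\alpha$ are algebraically independent, and
\[
\chi(HB(F))=\sum_S\alpha^{v+p(S)}\beta^{2g(S)}\gamma^{h(S)}
=\gamma^{e_-(F)}x^{k(F)}y^{v}\,BR(F,x,y,z).
\]
\item If $F$ is unsigned, then $H(F)$ is obtained from $HB(F)[-e]$ by adding the three degrees.
\item If $F$ is plane, then $HB(F)$ and $v$ determine $HK(F)$, and hence $Kh(L)$ by \eqref{eq:kh}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} The elements $\alpha,\beta,\gamma$ are algebraically independent, and distinct monomials in $x,y,z$ give distinct monomials in them. The first equality is read off from the chain modules. For the second, \eqref{eq:euler} gives
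\[
x^{k(S)+e_+(S)}\,y^{k(S)+e_-(S)}\,z^{2g(S)}
=\alpha^{v+p(S)}\beta^{2g(S)}\gamma^{e_+(S)-e_-(S)},
\]
and the left-hand side is the term of $S$ in $x^{k(F)}y^vBR(F,x,y,z)$.

\emph{2.} Adding the three degrees turns $\D(F)[-e]$ into $\C(F)$.

\emph{3.} The part of $R^{\otimes i}$ of degree $0$ is generated by $\rho_0^{\otimes i}$, and $\bD$ sends this generator to the next one. So the part of $\D(F)$ of third degree $0$ is $V^{\otimes v}\otimes K(F)$, whose homology is $V^{\otimes v}\otimes HK(F)$. Fix a height and an indecomposable cyclic group, and record the multiplicities of that group in the various degrees by a Laurent polynomial in $q$. Tensoring with $V^{\otimes v}$ multiplies this polynomial by $\alpha^v$. Dividing by $\alpha^v$ therefore recovers $HK(F)$, including its torsion.
\end{proof}

\section{Independence of the planar embedding}\label{sec:planar}

From now on all fatgraphs are plane and unsigned. Our aim is the following theorem.

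\begin{theorem}\label{th:invariance}
If $F$ and $F'$ are plane fatgraphs with the same underlying graph, then $P(H(F))=P(H(F'))$.
\end{theorem}

In Subsection~\ref{ss:kh} we express $H(F)$ through $HK(F)$ and state a formula for $P(HK(F))$. The remaining subsections prove the formula and deduce the theorem.

\subsection{The relation with Khovanov homology}\label{ss:kh}

By \eqref{eq:plane}, the graded dimensions
\[
\kappa_i=\qdim K^i(F)=q^i\sum_{h(S)=i}(q+q^{-1})^{k(S)+n(S)}
\]
depend only on the graph $G$.

\begin{theorem}\label{th:recover}
Let $F$ be a plane fatgraph with associated link $L$, so that $HK(F)=Kh(L)[n_-]\{2n_--n_+\}$. Then, for $i\geq 0$,
\[
H^{i-e}(F)\cong V^{\otimes v}\otimes\Bigl(\bigl(HK^i(F)\otimes I_i\bigr)\oplus\bigl(Z^i\otimes J_i\bigr)\Bigr),
\]
where $Z^i=Z^i(K(F))$ is the free graded module determined by $Z^{-1}=0$ and
\[
\qdim Z^i=\qdim HK^i(F)+\kappa_{i-1}-\qdim Z^{i-1}.
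\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:coeff} to $\hK(F)=K(F)$. The cycles are free because they lie in a free $\Z$-module. The recursion holds because the boundaries of height $i$ have graded dimension $\kappa_{i-1}-\qdim Z^{i-1}$.
\end{proof}

It remains to express $P(HK(F))$ in terms of $G$. The next result is a graph-theoretic form of Lee's formula, with the polynomial $\Gamma$ of \eqref{eq:gamma} in place of the linking numbers.

\begin{theorem}\label{th:formula}
Let $F$ be a connected plane fatgraph with underlying graph $G$ and nullity $n$, and put $w=tq^2$. Then
\[
q^{n}P(HK(F))=(q+q^{-1})\,\Gamma(G,w)+(q^{-1}+qw)\,\frac{w^nT(G,w,w^{-1})-\Gamma(G,w)}{1+w}.
\]
\end{theorem}

\subsection{Two diagonals}

We first locate the homology.

\begin{lemma}\label{lem:thin}
If $F$ is connected and plane, then $HK^i_j(F)=0$ unless $j-2i=-n\pm1$.
\end{lemma}

\begin{proof}
We use induction on $e$. If $e=0$, then $K(F)=V$. Otherwise choose an edge $f$ and order it last. The states without $f$ span a subcomplex $K'=K(F-f)[1]\{1\}$. The states with $f$ span the quotient $K''$. If $f$ is not a loop, then contracting it does not change the surfaces of these states, so $K''=K(F/f)$.

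\emph{Case 1: $f$ is neither a loop nor an isthmus.} Then $F/f$ and $F-f$ are connected, with nullities $n$ and $n-1$. The shift $[1]\{1\}$ lowers $j-2i$ by one. So the homologies of $K'$ and $K''$ both lie on the stated diagonals, and the long exact sequence gives the claim.

\emph{Case 2: $f$ has an endpoint of degree one.} Then $K'=(K(F/f)\otimes V)[1]\{1\}$, where the last factor belongs to that endpoint. Modulo the subcomplex in which this factor is $v_+$, the map along $f$ is $y\mapsto\pm y\otimes v_-$. The quotient of $K(F)$ by this subcomplex is thus the cone of an isomorphism, and $HK(F)\cong HK(F/f)[1]\{2\}$. Neither $j-2i$ nor the nullity has changed.

\emph{Case 3: $f$ is a loop bounding an empty disc.} Then $K''=K(F-f)\otimes V$, where the last factor belongs to the circle around that disc. The map along $f$ sends $y\otimes v_+$ to $\pm y$. So $K(F-f)\otimes v_+$ and $K'$ span a subcomplex which is the cone of an isomorphism, and $HK(F)\cong HK(F-f)\{-1\}$. The claim follows because $F-f$ has nullity $n-1$.

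One of these cases is always available. If Case~1 is not, then $F$ is a tree with loops attached. If it has no loops, it has a leaf. Otherwise take a minimal open disc bounded by a loop. This disc is either empty or contains a loopless branch of the tree, and such a branch ends in a vertex of degree one.
\end{proof}

\subsection{Cuts with even complement}\label{ss:cuts}

We deform $K(F)$ in order to bring in the polynomial $\Gamma$. Regard $A=\Q[X]$ as a free module over $\Q[X^2]$ with basis $v_+=1$ and $v_-=X$, so that multiplication by $X$ lowers degrees by $2$. With its usual product, the counit $1\mapsto0$, $X\mapsto1$, and
\[
\Delta(y)=yX\otimes1+y\otimes X,
\]
it is a commutative Frobenius algebra over $\Q[X^2]$. Using $A$ in place of $V$, with tensor products over $\Q[X^2]$, we obtain a complex $K_X(F)$.

Mark one corner of $F$, and let $X$ act on the factor of the circle through that corner. The product and $\Delta$ are $A$-linear in either factor. So $K_X(F)$ is a complex of finitely generated free graded $\Q[X]$-modules. Setting $X^2=0$ gives back the maps of Section~\ref{sec:constr}:
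\begin{equation}\label{eq:modX2}
K_X(F)/(X^2)=K(F)\otimes\Q.
\end{equation}
Setting $X=1$ gives $\Gamma$.

\begin{lemma}\label{lem:cuts}
If $F$ is connected and plane, then
\[
\sum_i w^i\dim H^i\bigl(K_X(F)/(X-1)\bigr)=\Gamma(G,w).
\]
\end{lemma}

\begin{proof}
In the quotient $X^2=1$, and the elements $\epsilon_\pm=(1\pm X)/2$ of $A/(X^2-1)$ satisfy
\[
X\epsilon_\pm=\pm\epsilon_\pm,\qquad \epsilon_\pm^2=\epsilon_\pm,\qquad
\epsilon_+\epsilon_-=0,\qquad \Delta(\epsilon_\pm)=\pm2\,\epsilon_\pm\otimes\epsilon_\pm.
\]
Labelling circles by $\epsilon_\pm$ gives a basis of the quotient complex. We write its elements as pairs $(S,c)$, where $c$ assigns a sign to each corner, is positive at the marked corner, and is constant on each circle of $S$. The last condition is checked one edge at a time: $c$ must agree along the sides of each bridge in $S$, and across the ends of each bridge not in $S$. The step along $f$ sends $(S,c)$ to a non-zero multiple of $(S-f,c)$ if the four corners at $f$ have the same sign, and to zero otherwise.

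The complex is therefore a direct sum over the functions $c$. If $c$ has four equal signs at some edge $f$, then $f$ imposes no condition on $S$, and the steps along $f$ make the summand the cone of an isomorphism. If there is no such edge, then $c$ admits at most one state. Hence the homology has a basis consisting of the pairs $(S,c)$, with $c$ positive at the marked corner, such that
\begin{itemize}
\item[(a)] at each bridge in $S$, $c$ agrees along the sides and changes across the ends;
\item[(b)] at each bridge not in $S$, $c$ changes along the sides and agrees across the ends.
\end{itemize}

We count these pairs. Around an island, $c$ changes sign once for each half-edge of $S$. So $S$ must be even. Fix an even state $S$. The regions of its complement in the sphere have a checkerboard colouring by signs, which we take to be positive at the marked corner. Let $\varphi$ give each corner the sign of the region that it borders. Then $\varphi$ agrees along the sides of every bridge of $F$, and it changes across the ends of exactly the bridges in $S$.

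Put $\sigma=c\varphi$. Conditions (a) and (b) say precisely that $\sigma$ agrees across all ends, so that it is a function on the vertices, and that it changes along exactly the edges not in $S$. Such a $\sigma$ exists if and only if these edges form a cut $D$. It is then unique, because $G$ is connected and $\sigma$ is positive at the marked corner. Thus there is one basis element for each cut $D$ with $G-D$ even, and its height is $|D|$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:formula} and~\ref{th:invariance}}

The two specializations of $K_X(F)$ are linked by the graded Smith normal form.

\begin{lemma}\label{lem:split}
A bounded complex of finitely generated free graded $\Q[X]$-modules is a direct sum of complexes with one homogeneous generator $a$, and complexes with two homogeneous generators $a,b$ such that $da=X^lb$ for some $l\ge0$.
\end{lemma}

\begin{proof}
In homogeneous bases the matrix entries of $d$ are monomials. If $d\ne0$, choose a non-zero entry with the least exponent $l$, say the coefficient of $b$ in $da$. Every entry is divisible by $X^l$. So we may replace $b$ by $X^{-l}da$, and then subtract multiples of $a$ from the other basis elements of its height until their differentials do not involve $b$. Since $d^2=0$, we have $db=0$, and $a$ occurs in no differential. Thus $a$ and $b$ span a direct summand, and we finish by induction on the rank.
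\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Split $K_X(F)$ as in Lemma~\ref{lem:split}, and consider a summand whose generator $a$ has height $i$ and degree $j$. If there is a generator $b$, it has height $i+1$ and degree $j+2l$. Put $\delta=j-2i$. By \eqref{eq:modX2}, the summand contributes the following to $HK(F)\otimes\Q$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
summand & homology modulo $X^2$ & degree minus twice the height\\
\hline
$a$ alone & $Xa,\ a$ & $\delta-2,\ \delta$\\
$da=b$ & none & \\
$da=Xb$ & $Xa,\ b$ & $\delta-2,\ \delta$\\
$da=X^lb$, $l\ge2$ & $Xa,\ a,\ Xb,\ b$ & $\delta-2,\ \delta,\ \delta+2l-4,\ \delta+2l-2$\\
\hline
\end{tabular}
\end{center}
Lemma~\ref{lem:thin} excludes the last row, and it forces $\delta=1-n$ in the first and third. These two rows therefore contribute $q^{-n}(q+q^{-1})w^i$ and $q^{-n}(q^{-1}+qw)w^i$ to the Poincar\'e polynomial.

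At $X=1$ every summand with two generators becomes acyclic. So by Lemma~\ref{lem:cuts} the summands of the first row are counted, according to height, by $\Gamma(G,w)$. If the polynomial $N(w)$ counts those of the third row, then
\begin{equation}\label{eq:PN}
q^nP(HK(F))=(q+q^{-1})\,\Gamma(G,w)+(q^{-1}+qw)\,N(w).
\end{equation}

To find $N$, put $t=-1$, so that $w=-q^2$. The right-hand side of \eqref{eq:PN} becomes
\[
(q+q^{-1})\bigl(\Gamma(G,w)+(1+w)N(w)\bigr).
\]
By \eqref{eq:plane} and the identity $h(S)=n+k(S)-1-n(S)$, the left-hand side becomes
\[
q^n\sum_S(-q)^{h(S)}(q+q^{-1})^{k(S)+n(S)}
=(q+q^{-1})\,w^n\sum_S(w-1)^{k(S)-1}(w^{-1}-1)^{n(S)}.
\]
The last sum is $T(G,w,w^{-1})$. Hence $\Gamma(G,w)+(1+w)N(w)=w^nT(G,w,w^{-1})$ as Laurent polynomials in $w$. Substituting for $N$ in \eqref{eq:PN} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:invariance}]
The complex $K(F)$ is the tensor product of the complexes of the components of $F$. By the K\"unneth formula over $\Q$, the polynomial $P(HK(F))$ is the product of their Poincar\'e polynomials. By Theorem~\ref{th:formula} it therefore depends only on $G$. So do $v$, $e$ and the $\kappa_i$, and Theorem~\ref{th:recover} expresses $P(H(F))$ in terms of these data.
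\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
For a triangle we have $n=1$, $T=x^2+x+y$ and $\Gamma=1$. Theorem~\ref{th:formula} gives $P(HK)=q^{-2}+1+t^2q^2+t^3q^6$. After the shift $\{3\}$ in \eqref{eq:kh}, this is the familiar Khovanov polynomial of the right-handed trefoil.
\end{remark}

\begin{remark}
The even subgraphs and the cuts of $G$ form the binary cycle and cocycle spaces of its cycle matroid. The proof therefore shows that, for a connected plane fatgraph, $P(H(F))$ depends only on this matroid.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} L.~Abrams, \emph{Two-dimensional topological quantum field theories and Frobenius algebras}, J. Knot Theory Ramifications \textbf{5} (1996), 569--587.

\bibitem{BM} D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

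\bibitem{Bl} J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010), 1--10.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, \emph{A polynomial invariant of graphs on orientable surfaces}, Proc. London Math. Soc. \textbf{83} (2001), 513--531.

\bibitem{CK} A.~Champanerkar and I.~Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2157--2167.

\bibitem{CP} S.~Chmutov and I.~Pak, \emph{The Kauffman bracket of virtual links and the Bollob\'as--Riordan polynomial}, Mosc. Math. J. \textbf{7} (2007), 409--418.

\bibitem{HMV} S.~Huggett, I.~Moffatt and N.~Virdee, \emph{On the Seifert graphs of a link diagram and its parallels}, arXiv:1106.4197.

\bibitem{KLTVZ} T.~Kelom\"aki, A.~Lacabanne, D.~Tubbenhauer, P.~Vaz and V.~L.~Zhang, \emph{On detection probabilities of link invariants}, arXiv:2509.05574.

\bibitem{Kh} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

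\bibitem{Kh2} M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem{Le} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem{LM} M.~Loebl and I.~Moffatt, \emph{The chromatic polynomial of fatgraphs and its categorification}, Adv. Math. \textbf{217} (2008), 1558--1587; arXiv:math/0511557.

\bibitem{Th} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987), 297--309.

\bibitem{We1} S.~M.~Wehrli, \emph{Khovanov homology and Conway mutation}, arXiv:math/0301312.

\bibitem{We2} S.~M.~Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications \textbf{17} (2008), 1561--1574.

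\bibitem{We3} S.~M.~Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb{F}_2$}, arXiv:0904.3401.

\end{thebibliography}

\end{document}
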